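\documentclass[aps,twocolumn,eqsecnum]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\uu}{\mathbf{u}}

\begin{document}
\title{Late-time light scattering from a cold atomic gas: exact decay rate and subnatural narrowing of the excitation spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present an analytical theory of the time-resolved excitation spectrum of a cloud of motionless atoms. It starts from the vector coupled-dipole equations and is proved to be exact in the limit of many atoms at a fixed, arbitrary optical depth $b$. The afterglow decays as $t^{-1/2}e^{-\Gamma_0t}$, where $\Gamma_0$ is independent of the probe detuning and solves a single scalar equation. In a thin cloud $\Gamma_0$ lies below the natural width by an amount proportional to $\sqrt b$, and in a thick cloud it is proportional to $b^{-2}$. The excitation spectrum narrows past the natural width: after a long pulse it tends to a Lorentzian of full width $\Gamma_0$. The fraction of collective modes that decay more slowly vanishes. The limit is a dilute one and does not cover the Ioffe-Regel regime.
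\end{abstract}
\maketitle

\section{Introduction}
A cold atomic gas is a medium of identical, lossless and sharply resonant scatterers. It has served for studies of coherent multiple scattering \cite{Lagendijk,Review}, radiation trapping \cite{Labeyrie} and subradiance \cite{Guerin}, and for the search for Anderson localization of light \cite{SS}. In many of these studies the decisive signal is the weak afterglow that remains long after the probe is switched off. To interpret that signal one must know how slowly a cloud can decay, and how narrow its spectral response can become, without any localization.

Balik \emph{et al.} \cite{Balik} measured the fluorescence of a dense $^{87}$Rb cloud against time and detuning. The excitation spectrum narrowed from about 20 MHz during the pulse to about 8 MHz afterwards, slightly above the 6 MHz natural width. A 650 ns tail, independent of detuning, was assigned to the longest-lived (Holstein \cite{Holstein}) mode. Simulations of much smaller clouds agreed qualitatively. Later measurements showed that the time-integrated signal is governed by the optical depth alone \cite{Kemp}.

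The slow decay has mostly been treated by diffusion theory and by simulation. Diffusion gives a lifetime proportional to $b^2$ in thick clouds \cite{Labeyrie}, and a modal analysis of the transport equation includes atomic motion \cite{Pierrat}. Fits to off-resonant data give a lifetime linear in $b$ \cite{Guerin,Weiss}. Tails independent of detuning have been attributed to resonant Fourier components of the pulse \cite{Balik05,Fofanov} and to close pairs of atoms \cite{Fofanov}. Goetschy and Skipetrov \cite{GS} identified the edge of the collective spectrum with a random-laser threshold, and calculated it for scalar waves in Gaussian and diffusion approximations. Transport equations have been derived rigorously for the Schr\"odinger equation \cite{Eng} and for Maxwell waves among dielectric particles \cite{Wu}. Those theorems concern bounded time intervals and delays due to time of flight. In an atomic cloud the delay comes from the resonance itself, and different frequencies in the pulse interfere.

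In this paper we solve the late-time problem for the microscopic model of Ref.~\cite{Balik}, in the limit of many atoms at any fixed optical depth. We first show that the signal converges to an explicit sum over paths. From this sum we obtain, without a diffusion approximation, the slowest decay rate, the decay law with its prefactor, and the limiting excitation spectrum. We then locate the poles of the resolvent. Proofs are given in the Appendix.

\section{Theoretical Approach}
We consider $N$ motionless atoms with a $J=0\to J'=1$ transition, and set the natural width $\gamma=1$. The excitation amplitudes $\beta_j\in\mathbb C^3$ obey \cite{JETP}
\begin{equation}
\dot\beta_j=-\frac{\beta_j}2+\frac i2\sum_{l\ne j}G(\rr_j-\rr_l)\beta_l+\frac{F(t)}2\,v(\rr_j),
\label{model}
\end{equation}
with the full dipole interaction
\begin{equation}
G(r\e)=\frac{3e^{ikr}}{2kr}\Big[P_\e+(1-3\e\e)\Big(\frac i{kr}-\frac1{(kr)^2}\Big)\Big].
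\end{equation}
Here $\e$ is a unit vector and $P_\e=1-\e\e$. The probe is $v(\x)=\uu e^{ik\n\cdot\x}$, with unit polarization $\uu\perp\n$. Its time profile is $F=F_0(t)e^{-i\Delta t}$, where $F_0$ is square integrable and vanishes outside $[-t_p,0]$. We put $\hat F(z)=\int Fe^{izt}dt$.

Without the probe, Eq.~(\ref{model}) reads $\dot\beta=-iH\beta$. The $3N$ eigenvalues $z_n=\omega_n-i\Gamma_n/2$ of $H$ are the poles of the resolvent. The photon flux in the direction $\n'$ is
\begin{equation}
S(t,\n')=\frac3{8\pi}\Big|P_{\n'}\sum_j\beta_je^{-ik\n'\cdot\rr_j}\Big|^2,
\end{equation}
and free decay satisfies $d\|\beta\|^2/dt=-\int S\,d\n'$. The detector covers a closed set $\mathcal D$ of directions that has positive solid angle and excludes $\n$.

The positions are independent, with a smooth probability density $p$ that is positive on a bounded convex open set $U$ and zero elsewhere. Brackets denote the average over positions. With $\rho=Np$ and $\sigma=6\pi/k^2$, we write
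\begin{equation}
\sigma\rho(\x)=b\,w(\x).
\end{equation}
The function $w$ fixes the shape of the cloud, and $b$ is the resonant optical depth along a reference line. By $N\to\infty$ we always mean that $k\to\infty$ as well, with $b$ and $w$ fixed. The cloud then becomes large compared with the wavelength, and $\rho/k^3\to0$.

A path consists of points $\x_1,\dots,\x_q$ and an exit direction $\n'\in\mathcal D$. Let $P_i$ be the projector transverse to $\x_{i+1}-\x_i$. Let $\tau(\x,\y)$ be the integral of $w$ along the segment from $\x$ to $\y$, and let $\tau_{\rm in}$ and $\tau_{\rm out}$ be its integrals along the incoming and outgoing rays. The optical length and the weight of the path are
\begin{align}
L&=b\Big[\tau_{\rm in}(\x_1)+\sum_{i<q}\tau(\x_i,\x_{i+1})+\tau_{\rm out}(\x_q)\Big],\\
d\nu_q&=\frac{|P_{\n'}P_{q-1}\cdots P_1\uu|^2}{\prod_{i<q}|\x_{i+1}-\x_i|^2}\,d\n'\prod_{i=1}^q\frac{3b\,w(\x_i)}{8\pi}d^3x_i .
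\end{align}
Its response in frequency is $a^qe^{-aL/2}$, with $a(z)=1/(1-2iz)$. In time this is
\begin{equation}
h_{q,L}(t)=\tfrac12e^{-t/2}(t/L)^{(q-1)/2}J_{q-1}(\sqrt{Lt})
\end{equation}
for $t\ge0$, and zero for $t<0$. Bessel transients of this kind are familiar from coherent pulse propagation \cite{Crisp}.

\emph{Result 1.} As $N\to\infty$, the integral of $\sigma\int_{\mathcal D}\langle S\rangle d\n'$ over any bounded time bin converges to that of
\begin{equation}
I(t,\Delta)=\sum_{q\ge1}\int d\nu_q\,\big|(h_{q,L}*F)(t)\big|^2,
\label{signal}
\end{equation}
where $*$ is convolution in time.

Equation (\ref{signal}) is the ladder sum of resonant multiple scattering, which is normally adopted as an approximation \cite{Lagendijk,Review}. The content of Result 1 is that crossed paths, repeated visits and near-field pairs all drop out, at every optical depth.

\section{Results: Probe Light Scattering on the $J=0\rightarrow J'=1$ Transition}

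\subsection{Optical Depth Dependence}
Consider a cloud of the same shape but with optical depth $B$. One flight followed by one scattering acts on a $3\times3$ polarization matrix $f(\x)$ as
\begin{equation}
(T_Bf)(\x)=\frac{3B}{8\pi}\int d^3y\,w(\y)\frac{e^{-B\tau(\x,\y)}}{|\x-\y|^2}Pf(\y)P,
\end{equation}
with $P$ transverse to $\x-\y$. For $B>0$ this operator is compact and self-adjoint in the norm $\|f\|^2=\int w\,{\rm Tr}f^\dagger f$. Its largest eigenvalue $\Lambda(B)$ is the probability that light in the fundamental spatial mode scatters once more. It is simple and increases from 0 to 1 with $B$. For real $\omega$ and $s<1$ we define
\begin{equation}
B(\omega,s)=\frac{b(1-s)}{(1-s)^2+4\omega^2},\qquad
\chi(\omega,s)=\frac{\Lambda(B(\omega,s))}{1-s}.
\label{chi}
\end{equation}

\emph{Result 2.} The equation $\chi(0,\Gamma_0)=1$, that is,
\begin{equation}
\Lambda\Big(\frac b{1-\Gamma_0}\Big)=1-\Gamma_0,
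\label{rate}
\end{equation}
has exactly one root in $(0,1)$. As $b$ grows, $\Gamma_0$ decreases and $b^2\Gamma_0$ increases. Furthermore,
\begin{align}
\Gamma_0&=1-\sqrt{\lambda_0b}+O(b),&&b\to0,\\
b^2\Gamma_0&\to\lambda_D=\inf_\psi\frac{\int|\nabla\psi|^2/w}{3\int w|\psi|^2},&&b\to\infty.
\label{thick}
\end{align}
Here $\lambda_0=\lim_{B\to0}\Lambda(B)/B$, and $\psi$ vanishes on the boundary of $U$.

We show below that $\Gamma_0$ is the decay rate of the afterglow. The two factors $1-\Gamma_0$ in Eq.~(\ref{rate}) have a simple meaning. A field whose intensity decays at the rate $s$ acts on an atom as if the total atomic width were $1-s$. This raises both the resonant cross section and the albedo by $1/(1-s)$.

Equation (\ref{thick}) recovers the usual diffusion limit \cite{Larsen,Labeyrie}. Monotonicity adds that the diffusive lifetime is a lower bound at every optical depth:
\begin{equation}
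1/\Gamma_0\ge b^2/\lambda_D.
\label{bound}
\end{equation}

\subsection{Detuning Dependence}
\subsubsection{Late-Time Decay}
Near $\omega=0$ the condition $\chi(\omega,\Gamma(\omega))=1$ defines a curve
\begin{equation}
\Gamma(\omega)=\Gamma_0+c\,\omega^2+O(\omega^4),\quad c=\frac{4\eta}{(1+\eta)(1-\Gamma_0)}.
\label{curve}
\end{equation}
Here $\eta=d\ln\Lambda/d\ln B>0$ is taken at $B=b/(1-\Gamma_0)$. In a thick cloud $c/\Gamma_0\to8$.

\emph{Result 3.} There are $\delta,\epsilon>0$ such that, as $t\to\infty$ and uniformly in $\Delta$,
\begin{multline}
I(t,\Delta)=\int_{-\delta}^{\delta}\frac{d\omega}{2\pi}R(\omega)\Big|\hat F\Big(\omega-\frac{i\Gamma(\omega)}2\Big)\Big|^2e^{-\Gamma(\omega)t}\\
+O(e^{-(\Gamma_0+\epsilon)t}).
\label{late}
\end{multline}
The function $R$, given in Eq.~(\ref{residue}), is smooth, positive and independent of $F$. Laplace's method then gives
\begin{equation}
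I(t,\Delta)=\frac{R(0)\,e^{-\Gamma_0t}}{2\sqrt{\pi ct}}\Big[|\hat F(-i\Gamma_0/2)|^2+O(t^{-1})\Big].
\label{law}
\end{equation}

The detuning enters only through the amplitude. The factor $t^{-1/2}$ shows that the slow light belongs to a continuum whose edge is $\Gamma_0$, rather than to one isolated Holstein mode. The same power is known for dynamics generated by Gaussian non-Hermitian matrices \cite{Chalker}. By Eq.~(\ref{bound}), a lifetime linear in $b$ \cite{Guerin,Weiss} can describe only an intermediate time window of $I(t,\Delta)$, however far a rectangular pulse is detuned.

\subsubsection{Late-Time Spectral Response}
For a rectangular pulse $\hat F(z)=[1-e^{-i(z-\Delta)t_p}]/[i(z-\Delta)]$. Equation (\ref{law}) gives the limiting excitation spectrum
\begin{equation}
\lim_{t\to\infty}\frac{I(t,\Delta)}{I(t,0)}=\frac{1+\sin^2(\Delta t_p/2)/\sinh^2(\Gamma_0t_p/4)}{1+4\Delta^2/\Gamma_0^2}.
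\label{line}
\end{equation}
It does not depend on the probe direction, the polarization or the detector. For $\Gamma_0t_p\gg1$ it is a Lorentzian of full width $\Gamma_0$. This is below the natural width for every $b>0$, and never exceeds $\lambda_D/b^2$. For $\Gamma_0t_p\ll1$ it is the power spectrum of the pulse.

Equation (\ref{late}) describes the approach to this limit. The line (\ref{line}) is smeared by the nearly Gaussian filter $e^{-c\omega^2t}$, whose full width is
\begin{equation}
2\sqrt{\frac{\ln2}{ct}}\simeq\frac{0.59}{\sqrt{\Gamma_0t}}.
\label{narrow}
\end{equation}
The second form holds for thick clouds. In such clouds the signal is extremely weak by the time the filter is narrower than $\Gamma_0$, so the practical signature is the continued narrowing (\ref{narrow}).

These results suggest a different reading of the tail in Ref.~\cite{Balik}. That sample was Gaussian, with $r_o=9.8\,\mu$m, $z_o=248\,\mu$m and transverse optical depth $b=165$. We cut the Gaussian off far in its wings and insert $\psi=\exp(-r^2/r_o^2-20z^2/z_o^2)$ in Eq.~(\ref{thick}), with $r$ the transverse radius. The Gaussian integrals give
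\begin{equation}
\lambda_D\le\frac{2\pi}3\sqrt{\frac{81}{79}}\Big[\frac{40}9+\frac{8000}{237}\frac{r_o^2}{z_o^2}\Big]<9.6 .
\end{equation}
With $1/\gamma=26$ ns, Eq.~(\ref{bound}) gives $1/\Gamma_0>70\,\mu$s, a hundred times the measured 650 ns. In the present theory, therefore, that tail and the 8 MHz width belong to an early stage of the decay. The comparison is only indicative, because the real sample has a dense core, moving atoms and a degenerate ground level.

\subsubsection{Distribution of the Poles}
The poles were histogrammed numerically in Ref.~\cite{Balik}. The function $\chi$ confines them.

\emph{Result 4.} For every $\epsilon>0$, the expected fraction of poles with $\Gamma_n\le\Gamma_0-\epsilon$ tends to zero as $N\to\infty$. So does the expected fraction with $(\omega_n,\Gamma_n)$ in any compact subset of the region $s<1$, $\chi(\omega,s)<1$.

Thus no finite fraction of the modes outlives the afterglow (\ref{law}). For large $b$ and fixed $\omega$, the excluded region extends to $s\simeq\Gamma_0(1+4\omega^2)^2$. This agrees qualitatively with the scarcity of long-lived detuned poles in Ref.~\cite{Balik}. The condition $\chi=1$ is a threshold condition of the kind proposed in Ref.~\cite{GS}. The low-density borderline given there amounts to replacing the largest eigenvalue of the scalar analogue of $T_B$ by its expectation value in a uniform state. Result 4 is one-sided. We do not prove that poles fill the remaining region, and a vanishing fraction, such as close-pair states, may lie outside it.

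One elementary link between spectra and poles holds for every configuration, at any density. Let $Z(t)={\rm Tr}\,e^{-iHt}e^{iH^\dagger t}$. We use Parseval's identity and the relation $\frac3{8\pi}\sum_\uu\int d\n\,vv^\dagger=i(H-H^\dagger)$. For a rectangular pulse of unit height and $t\ge0$ they give
\begin{equation}
\frac3{2\pi}\sum_\uu\int d\n\int\frac{d\Delta}{2\pi}\|\beta(t)\|^2=Z(t)-Z(t+t_p).
\end{equation}
No nonzero set of distinct point dipoles has a vanishing far field. Hence $Z(\infty)=0$, and $\|\beta(t)\|^2$ counts the photons emitted after $t$. Schur's inequality gives $Z(t)\ge\sum_ne^{-\Gamma_nt}$. For sufficiently long pulses, the area of the direction-averaged afterglow spectrum therefore bounds the number of long-lived modes, however deep in the cloud they lie.

\section{Conclusions}
We have determined the late-time response of a large cloud of motionless atoms at arbitrary optical depth. The decay rate is the root of Eq.~(\ref{rate}), the decay law is Eq.~(\ref{law}), and the excitation spectrum tends to Eq.~(\ref{line}). These replace a qualitative account of spectral narrowing by formulas without adjustable parameters. Long tails that are independent of detuning, and lines far narrower than the natural width, both occur at vanishing density. Neither is by itself evidence of localization.

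The limit $N\to\infty$ is taken before $t\to\infty$, and we have not obtained a rate of convergence in $N$. At finite $N$, rare close pairs can dominate the latest times \cite{Fofanov}. The corresponding laws at $\rho/k^3\sim0.1$, as in the core of the sample of Ref.~\cite{Balik}, remain open.

\section{Appendix. Derivations}
Constants $C$ are independent of $N$, but may depend on the cloud and on the order $m$. Recall that $N\propto k^2$. We write $\|\cdot\|_\rho$ for the $L^2$ norm with weight $\rho$ in each variable. We use the Riemann-Lebesgue lemma in the following form: $\int ge^{ik\Theta}\to0$ if $g$ is integrable and $\Theta$ is smooth with nonzero gradient outside a closed null set.

\subsection{Averaged Propagators}
Let $\theta(x)$ be a smooth step from 0 for $x\le1$ to 1 for $x\ge2$. Let $\zeta(r)$ be smooth, compactly supported, and equal to 1 up to the diameter of $U$. Put
\begin{equation}
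\tilde G(r\e)=\theta(kr)\zeta(r)G(r\e)=\frac{e^{ikr}}{kr}A_k(r,\e).
\end{equation}
The matrix $A_k$ is a quadratic polynomial in $\e$ with bounded coefficients, and $rA_k$ has bounded variation in $r$, uniformly in $k$. The Fourier transform of $\tilde G$ is
\begin{equation}
\frac1k\int dr\,re^{ikr}\int d\e\,A_ke^{-ir\mathbf q\cdot\e}.
\end{equation}
It is bounded by $C/k^2$. For $|\mathbf q|\ge k/2$ this holds because the angular integral is at most $C/(r|\mathbf q|)$. For $|\mathbf q|<k/2$ it follows from one integration by parts in $r$. Hence
\begin{equation}
(Kf)(\x)=\int\tilde G(\x-\y)f(\y)\rho(\y)\,d^3y
\end{equation}
is uniformly bounded in $\|\cdot\|_\rho$.

Define $G_m(\cdot,\y)=K^m\tilde G(\cdot-\y)$ and $v_m=K^mv$. Then $G_m(\x,\y)^T=G_m(\y,\x)$, and
\begin{equation}
\|G_m(\cdot,\y)\|_\rho\le C,\quad|G_m(\x,\y)|\le C,\quad|v_m(\x)|\le C.
\label{bounds}
\end{equation}
The first bound follows from $|\tilde G|\le C/(1+kr)$ and the bound on $K$. The second then follows from the Cauchy-Schwarz inequality. For the third, note that bounded Fourier multipliers and multiplication by $p$ are bounded on the Sobolev space $H^2\subset L^\infty$. By induction, $e^{-ik\n\cdot\x}pv_m$ and $e^{-ik\n\cdot\x}v_{m+1}$ are uniformly bounded in $H^2$. Two integrations by parts also give
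\begin{equation}
\Big|\int\rho\,v_me^{-ik\n'\cdot\x}d^3x\Big|\le CN/k^2\le C,\qquad\n'\in\mathcal D.
\label{coherent}
\end{equation}

We next find the limits of $G_m$ and $v_m$. Take either $\phi(\x)=|\x-\y|=d$, or $\phi(\x)=\n\cdot\x$. In the second case read $d=\infty$ and $\phi/d=1$ below. Let $\e_0=\nabla\phi(\x)$, and let $A$ be smooth and vanish near $\y$. Then $K(Ae^{ik\phi})(\x)$ equals
\begin{equation}
\frac Nk\int dr\,re^{ikr}\int d\e\,A_k\,(pAe^{ik\phi})(\x-r\e).
\end{equation}
The phase depends on $\e$ only through $\mu=\e\cdot\e_0$, and $\partial_\mu\phi=-rd/\phi$. We integrate by parts once in $\mu$, which produces the factor $i\phi/(krd)$.

The remaining $\mu$ integral tends to zero by the Riemann-Lebesgue lemma. The boundary terms at $\mu=-1$, and at $\mu=1$ for $r>d$, contain $e^{2ikr}$, so their $r$ integrals also tend to zero. The term at $\mu=1$, $r<d$ gives
\begin{equation}
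\frac{ib}2e^{ik\phi(\x)}\int_0^ddr\,\Big(1-\frac rd\Big)P_{\e_0}(wA)(\x-r\e_0).
\label{ray}
\end{equation}
All terms are bounded by $C(1+1/d)$, so the error tends to zero in $L^2(p)$. The operator (\ref{ray}) is bounded on $L^2(p)$, by the Cauchy-Schwarz inequality along each ray. Since $K$ is uniformly bounded, the conclusion extends by density to all $A\in L^2(p)$. Iteration yields
\begin{align}
G_m&=\frac{3e^{ik|\x-\y|}}{2k|\x-\y|}P\,\frac{(ib\tau/2)^m}{m!}+o(1),\notag\\
v_m&=\uu e^{ik\n\cdot\x}\frac{(ib\tau_{\rm in}/2)^m}{m!}+o(\sqrt N).
\label{rayforms}
\end{align}
The errors are measured in $\|\cdot\|_\rho$, the first at each fixed $\y$.

Insert these forms in $G_m=\int G_0G_{m-1}\rho$. The phase is $|\x-\mathbf z|+|\mathbf z-\y|$, and the Riemann-Lebesgue lemma gives
\begin{equation}
G_m(\x,\y)\to0\quad\text{if }m\ge1\text{ or }\x\ne\y.
\label{pointwise}
\end{equation}

\subsection{Self-Avoiding Paths}
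Let $\psi_m$ be the part of the $3N$-vector $\tilde G^mv$ in which no atom occurs twice:
\begin{equation}
(\psi_m)_j=\sum\tilde G(\rr_j-\rr_{j_1})\cdots\tilde G(\rr_{j_{m-1}}-\rr_{j_m})v(\rr_{j_m}),
\end{equation}
with $j,j_1,\dots,j_m$ distinct.

We average products of such sums by sorting them according to the atoms they share, as for U-statistics \cite{Hoeffding}. A related expansion is used in Ref.~\cite{Wu}. Let $V=\sum\Psi(\rr_{j_1},\dots,\rr_{j_m})$ over distinct indices, and let $V'$ be another such sum. For a subset $E$ of the arguments, let $\Psi_E$ be $\Psi$ with all other arguments integrated against $\rho$. Then
\begin{equation}
\langle V^\dagger V'\rangle=\sum_{E,E',\pi}c_N\int\Psi_E^\dagger\,(\Psi'_{E'}\circ\pi)\prod\rho\,d^3x,
\label{pairing}
\end{equation}
where $\pi$ runs over bijections between $E$ and $E'$. A term with $n$ distinct atoms has $c_N=N(N-1)\cdots(N-n+1)/N^n\to1$. In particular,
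\begin{equation}
\langle|V|^2\rangle\le C\sum_E\|\Psi_E\|_\rho^2.
\label{variance}
\end{equation}

Apply Eq.~(\ref{pairing}) to the far-field amplitudes of $\psi_m$ and $\psi_{m'}$. The term without shared atoms is $O(1)$, by Eq.~(\ref{coherent}). With $q\ge1$ shared atoms, $\Psi_E$ is the chain
\begin{equation}
v_{m_q}^{\rm out}(\x_q)^TG_{m_{q-1}}(\x_q,\x_{q-1})\cdots G_{m_1}(\x_2,\x_1)v_{m_0}(\x_1).
\end{equation}
Here $v_m^{\rm out}=K^m(P_{\n'}e^{-ik\n'\cdot\x})$ and $\sum m_i=m-q+1$. By Eq.~(\ref{bounds}), the squared norm of the chain is at most $CN$, uniformly in $\n'$.

We replace its factors one at a time by the forms (\ref{rayforms}). In each error term we integrate out the other factors from the two ends of the chain, using Eq.~(\ref{bounds}). Dominated convergence shows that the error has norm $o(\sqrt N)$. Each term of Eq.~(\ref{pairing}), divided by $N$, thus reduces to $\int ge^{ik\Theta}$. Here $g$ is a fixed integrable function, and $\Theta$ is the difference of the two geometrical path lengths.

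The phase $\Theta$ is analytic on the connected set of noncoincident points, so the term tends to zero unless $\Theta$ is constant. If a link occurs in only one of the two paths, its length produces a conical singularity, and $\Theta$ is not constant. If all links agree, the orders are equal or reversed. Reversal gives $\Theta=\pm(\n+\n')\cdot(\x_1-\x_q)$. For $q\ge2$ this is constant only at $\n'=-\n$, which has zero solid angle. Only equal orders remain.

Their weight, after multiplication by $\sigma$, is $d\nu_q$, because $\rho(3/2kr)^2=3bw/(8\pi r^2)$. The sum over the $m_i$ gives $(iL/2)^j/j!$, with $j=m-q+1$. Put $g_m(t)=\frac12e^{-t/2}(it/2)^m/m!$ for $t\ge0$. The series for the Bessel function gives
\begin{equation}
\sum_{j\ge0}g_{q-1+j}(t)\frac{(iL/2)^j}{j!}=i^{q-1}h_{q,L}(t).
\end{equation}
Let $\kappa_m=g_m*F$. We conclude that the signal of $\sum_{m\le M}\kappa_m\psi_m$ tends to Eq.~(\ref{signal}) when first $N$ and then $M$ tend to infinity. The series converge absolutely on bounded time intervals, since $\int d\nu_q\le C^q$ and $L\le Cq$.

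The same calculation applies to $\|\psi_m\|^2$, where the last atom is shared and there is no outgoing ray. At most $4^m$ terms survive, each containing at most $m$ bounded integrations and $2m$ factors $b\tau/2$. Hence
\begin{equation}
\lim N^{-1}\langle\|\psi_m\|^2\rangle\le C_0^{2m},
\label{growth}
\end{equation}
with $C_0$ independent of $m$.

\subsection{Repeated Visits and Close Pairs}
The $j$th component of $\tilde G\psi_m-\psi_{m+1}$ consists of paths that visit atom $j$ twice and every other atom at most once. Fix $\rr_j=\x$ and apply Eq.~(\ref{variance}). Each $\Psi_E$ factors into an open chain, whose norm is bounded, and a loop based at $\x$.

A loop with no retained variable is $G_n(\x,\x)$ with $n\ge1$, and tends to zero. Any other loop has squared norm at most
\begin{equation}
\int|G_{m_0}(\x,\y_1)|^2\cdots|G_{m_q}(\y_q,\x)|^2\prod_{i=1}^q\rho(\y_i)\,d^3y_i .
\end{equation}
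By Eq.~(\ref{rayforms}), the product of the first $q$ factors and the weights converges in $L^1$. The last factor is bounded and tends to zero almost everywhere, by Eq.~(\ref{pointwise}). The integral therefore tends to zero, and it is bounded uniformly in $\x$. Thus
\begin{equation}
\langle\|\tilde G\psi_m-\psi_{m+1}\|^2\rangle=o(N).
\label{loops}
\end{equation}

We now restore the near field. Fix the positions of at most five atoms, including atom $l$. The conditional mean of $|(\psi_m)_l|^2$ is then at most $C$. To see this, cut each path at the fixed atoms and apply Eqs.~(\ref{variance}) and (\ref{bounds}), using the pointwise bound for one factor of each piece.

Let $\Pi$ set to zero the amplitude of every atom that has a neighbor within $k^{-7/6}$. The number $Y$ of such ordered pairs has $\langle Y^2\rangle\le Ck$, since a given pair is that close with probability $O(k^{-7/2})$. Write
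\begin{multline}
G\Pi\psi_m-\Pi\psi_{m+1}=(\tilde G\psi_m-\psi_{m+1})+(G-\tilde G)\Pi\psi_m\\
-\tilde G(1-\Pi)\psi_m+(1-\Pi)\psi_{m+1}.
\label{defect}
\end{multline}
The first term is covered by Eq.~(\ref{loops}). The second involves only $k^{-1/6}\le kr\le2$, where $|G-\tilde G|\le C(kr)^{-3}$. By the conditional bound, its mean square is at most
\begin{equation}
C(N^2k^{-3}k^{1/2}+N^3k^{-6}\ln^2k)=O(k^{3/2}).
\end{equation}

For the third term put $X_j=\sum_{i\ne j}|\tilde G(\rr_i-\rr_j)|^2$. The squared norm is at most $(\sum X_j)(\sum|(\psi_m)_l|^2)$, with both sums over removed atoms. Bounding each sum by a sum over close pairs gives terms that involve at most five atoms. The mean is therefore at most $C\langle Y^2\max_jX_j\rangle$. Given $\rr_j$, $X_j$ is a sum of independent bounded variables with bounded total mean, so $\langle e^{X_j}\rangle\le C$. Hence $\max X_j\le20\ln k$, except with probability $O(k^{-18})$. Since $Y^2\max X_j\le CN^5$ always, the mean square is $O(k\ln k)$.

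The fourth term has mean square at most $C\langle Y\rangle$. The left side of Eq.~(\ref{defect}) thus has mean square $o(N)$. Likewise, the far-field amplitude of $(1-\Pi)\psi_m$ has mean square at most $C\langle Y^2\rangle=o(N)$.

Now put $\beta^M=\sum_{m\le M}\kappa_m\Pi\psi_m$. We have $\dot\kappa_0=(F-\kappa_0)/2$ and $\dot\kappa_m=(i\kappa_{m-1}-\kappa_m)/2$. Hence $\beta^M$ satisfies Eq.~(\ref{model}) with the additional source
\begin{multline}
\mathcal E=-\frac i2\sum_{m\le M}\kappa_m(G\Pi\psi_m-\Pi\psi_{m+1})\\
-\frac i2\kappa_M\Pi\psi_{M+1}-\frac F2(1-\Pi)v.
\end{multline}
The energy balance for $\delta\beta=\beta^M-\beta$ is $d\|\delta\beta\|^2/dt+\int S[\delta\beta]d\n'\le2\|\delta\beta\|\|\mathcal E\|$. It integrates to
\begin{equation}
\|\delta\beta(t)\|^2+\int_{-t_p}^t\!\int S[\delta\beta]\,d\n'dt'\le\Big(\int_{-t_p}^t\|\mathcal E\|dt'\Big)^2.
\label{energy}
\end{equation}
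After averaging and division by $N$, only the term with $\psi_{M+1}$ survives on the right as $N\to\infty$. By Eq.~(\ref{growth}) it is at most $C_0^{2M+2}(\int|\kappa_M|dt')^2$. This tends to zero as $M\to\infty$, because $\kappa_M$ contains $1/M!$. Since the square root of the averaged, binned signal is a seminorm in $\beta$, Result 1 follows.

\subsection{The Single-Step Operator}
The kernel of $T_B$ is weakly singular. Hence $T_B$ is compact and entire in $B$, and eigenfunctions with nonzero eigenvalue are continuous.

On a line of direction $\e$, use the coordinate $\tau$ with $d\tau=w\,dl$. Let $\hat f(\xi)$ be the Fourier transform in $\tau$ of $P_\e fP_\e$, extended by zero outside the cloud. Combining $\e$ with $-\e$ produces the kernel $(B/2)e^{-B|\tau-\tau'|}$. The quadratic form of $T_B$ is therefore
\begin{equation}
T_B[f]=\frac3{8\pi}\int d\e\,d^2x_\perp\int\frac{d\xi}{2\pi}\frac{B^2}{B^2+\xi^2}|\hat f(\xi)|^2.
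\label{form}
\end{equation}
With the multiplier replaced by 1, this becomes $T_\infty[f]=\frac3{8\pi}\int d\e\,\|P_\e fP_\e\|^2$. Since $\frac3{8\pi}\int P_\e d\e=1$, we have $T_\infty[f]\le\|f\|^2$. Equality requires $P_\e f\e=0$ for all $\e$, so that $f$ is a scalar function times the unit matrix. It follows that $T_B\ge0$ and $0<\Lambda<1$. Also $\Lambda=\lambda_0B+O(B^2)$ with $\lambda_0>0$, by expanding the kernel.

To prove simplicity, let $f=f_+-f_-$ be a Hermitian eigenfunction for $\Lambda$, split pointwise into positive and negative parts. Because $T_B$ preserves positive semidefiniteness, $T_B[f_++f_-]\ge T_B[f]$. The two norms are equal, so both $f_\pm$ lie in the eigenspace.

Let $g$ be a semidefinite element of that eigenspace, and suppose $g(\x)\mathbf a=0$ for some $\x\in U$ and $\mathbf a\ne0$. The eigenvalue equation gives $g(\y)P\mathbf a=0$ for all $\y\ne\x$ in $U$. Letting $\y\to\x$ gives $g(\x)P_\e\mathbf a=0$ for all $\e$. The vectors $P_\e\mathbf a$ span $\mathbb C^3$, so $g(\x)=0$. Then $g(\y)P=0$, so every $g(\y)$ is singular and hence zero by the same argument.

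Thus each of $f_\pm$ is either zero or positive definite throughout $U$. As $f_+f_-=0$, every Hermitian eigenfunction is definite, and no two can be orthogonal. Hence $\Lambda$ is simple and analytic, with a normalized positive definite eigenfunction $\varphi_B$. Differentiating Eq.~(\ref{form}) at $f=\varphi_B$ gives $\Lambda'>0$.

Now consider $Q_B[f]=B^2(\|f\|^2-T_B[f])$. It is the sum of $B^2(\|f\|^2-T_\infty[f])$ and the integral (\ref{form}) with multiplier $B^2\xi^2/(B^2+\xi^2)$. Both parts increase with $B$. The limit $Q_\infty$ is finite only for $f=\psi\cdot1$ with $\psi$ vanishing at the ends of almost every chord, and then $Q_\infty=\int|\nabla\psi|^2/w$. So $B^2(1-\Lambda)$ increases to a limit $\lambda_*\le\lambda_D$.

Let $f$ be a weak limit point of $\varphi_B$ as $B\to\infty$. For fixed $B_1\le B$ we have $Q_{B_1}[\varphi_B]\le\lambda_*$. Compactness of $T_{B_1}$ gives $B_1^2(1-T_{B_1}[f])\le\lambda_*$. Letting $B_1\to\infty$ shows that $\|f\|=1$ and $Q_\infty[f]\le\lambda_*$. Hence $\lambda_*=\lambda_D$.

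Equation (\ref{rate}) is equivalent to
\begin{equation}
b=B\Lambda(B),\qquad\Gamma_0=1-\Lambda(B).
\end{equation}
The function $B\Lambda$ increases from 0 to $\infty$, and $b^2\Gamma_0=\Lambda^2B^2(1-\Lambda)$. Together with the limits above, this proves Result 2.

Equation (\ref{curve}) follows by implicit differentiation. By Eq.~(\ref{form}), $1-\Lambda$ is a minimum of concave functions of $X=B^{-2}$, and so is concave. Since $(1-\Lambda)/X\to\lambda_D$ as $X\to0$, its derivative has the same limit. Therefore $\eta/\Gamma_0\to2$ and $c/\Gamma_0\to8$.

\subsection{Late-Time Asymptotics}
We write the two factors in Eq.~(\ref{signal}) as Fourier integrals over $z_j=\omega_j-is_1/2$, with $0<s_1<\Gamma_0$. Put $\omega=(\omega_1+\omega_2)/2$ and $s=s_1+i(\omega_1-\omega_2)$, and let $a_j=a(z_j)$. Then
\begin{equation}
\frac b2(a_1+a_2^*)=B(\omega,s),\qquad b\,a_1a_2^*=\frac{B(\omega,s)}{1-s}.
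\end{equation}
The sum over paths is a geometric series, and we obtain
\begin{align}
I&=\int\frac{d\omega}{2\pi}\int_{{\rm Re}\,s=s_1}\frac{ds}{2\pi i}\,e^{-st}\hat F(z_1)\hat F(z_2)^*\mathcal M,\label{inversion}\\
\mathcal M&=B\,\big(g_B,(1-s-T_B)^{-1}f_B\big).
\end{align}
Here $(g,f)=\int w\,{\rm Tr}\,gf$, and
\begin{equation}
f_B=\uu\uu^\dagger e^{-B\tau_{\rm in}},\qquad g_B=\frac3{8\pi}\int_{\mathcal D}d\n'P_{\n'}e^{-B\tau_{\rm out}}.
\end{equation}
Since $z_1=\omega-is/2$ and $z_2^*=\omega+is/2$, the integrand is meromorphic in $s$ for ${\rm Re}\,s<1$.

Let $\chi_j=\chi(\omega_j,{\rm Re}\,s)$. Between rank-one matrix functions, a matrix element of $[T_B/(1-s)]^q$ is a path integral of an amplitude at $z_1$ times the conjugate of an amplitude at $z_2$. The Cauchy-Schwarz inequality bounds it by the geometric mean of two equal-frequency integrals. In those, the step operators are self-adjoint with norms $\chi_1$ and $\chi_2$. Every $3\times3$ matrix is a sum of three rank-one matrices, so
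\begin{equation}
\big\|[T_B/(1-s)]^q\big\|\le C(\chi_1\chi_2)^{q/2}.
\end{equation}
Consequently $|\mathcal M|\le C|a_1a_2|/(1-\sqrt{\chi_1\chi_2})$ wherever $\chi_1\chi_2<1$. Moreover $\int|\hat Fa|\,d\omega_j\le C$ uniformly in $\Delta$, because both factors are square integrable.

The function $\chi(\omega,s)$ strictly decreases with $|\omega|$, and $\chi(0,s)$ increases through 1 at $s=\Gamma_0$. These facts justify the exchange of sums and integrals in Eq.~(\ref{inversion}). They also show that, outside any given neighborhood of $(\omega,s)=(0,\Gamma_0)$, the product $\chi_1\chi_2$ stays below a constant less than 1 in a sufficiently thin strip around ${\rm Re}\,s=\Gamma_0$.

Inside a small neighborhood, only the simple eigenvalue $\Lambda(B)$ can equal $1-s$. At the center, $\partial_s[1-s-\Lambda(B)]=-(1+\eta)\ne0$. There is therefore exactly one pole, which is simple and lies at the real point $s=\Gamma(\omega)$. The residue of $\mathcal M$ there is $-R(\omega)$, where
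\begin{equation}
R(\omega)=\frac{B\,(g_B,\varphi_B)(\varphi_B,f_B)}{1+\Lambda'(B)\,\partial_sB}\bigg|_{s=\Gamma(\omega)}.
\label{residue}
\end{equation}
It is positive because $\varphi_B$ is positive definite.

Let the strip have half-width $\epsilon_1$, and choose $\delta$ so small that $\Gamma(\omega)\le\Gamma_0+\epsilon_1/2$ for $|\omega|\le\delta$. For these $\omega$ we move the $s$ contour to ${\rm Re}\,s=\Gamma_0+\epsilon_1$ and collect the pole. For $|\omega|>\delta$, at least one $|\omega_j|$ exceeds $\delta$. The contour can then be moved to ${\rm Re}\,s=\Gamma_0+\epsilon$, for some $0<\epsilon\le\epsilon_1$, with $\chi_1\chi_2$ bounded away from 1. The shifted integrals are $O(e^{-(\Gamma_0+\epsilon)t})$, uniformly in $\Delta$. This proves Result 3.

\subsection{Location of the Poles}
Take $\beta(0)=\alpha$, where the $\alpha_j$ are independent isotropic unit vectors, and include them in the average. The derivation of Eq.~(\ref{energy}) applies with $v(\rr_j)$ replaced by $\alpha_j$ and $F=2\delta(t)$. The average over $\alpha$ forces the two paths to start on the same atom.

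Let $\Phi(z)=\int e^{-izt}dm(t)$, where $m$ is a finite measure on a bounded part of $t\ge0$. We obtain
\begin{equation}
N^{-1}\langle\|\Phi(H)\alpha\|^2\rangle\to\sum_q\int d\nu_q'\,\Big|\int h_{q,L}\,dm\Big|^2.
\end{equation}
Here $d\nu_q'$ is a constant multiple of the path weight with unpolarized input and no external rays, and $L$ omits those rays. By Schur's inequality, the left side is at least $\langle\sum_n|\Phi(z_n)|^2\rangle/3N$.

For a clockwise contour $\mathcal C$ around $z=-i/2$,
\begin{equation}
\int h_{q,L}\,dm=\oint_{\mathcal C}\frac{dz}{2\pi}\Phi(z)a^qe^{-aL/2}.
\end{equation}
Suppose that $\sum_q\int d\nu'_q|a^qe^{-aL/2}|^2$ is bounded on $\mathcal C$. Minkowski's inequality then gives
\begin{equation}
\limsup_{N\to\infty}\frac1{3N}\Big\langle\sum_n|\Phi(z_n)|^2\Big\rangle\le C\max_{\mathcal C}|\Phi|^2,
\label{count}
\end{equation}
with $C$ independent of $\Phi$. The series converges geometrically at $z=\omega-is/2$ if $s<1$ and $\chi(\omega,s)<1$. It also does so at all large $|z|$, where each step has norm at most $C|a|^2$.

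Take for $\mathcal C$ a large rectangle whose upper side lies at $s=s_1$, with $\max(0,\Gamma_0-\epsilon)<s_1<\Gamma_0$. Choose $\Phi=e^{-izt}$. The limiting fraction of poles with $\Gamma_n\le\Gamma_0-\epsilon$ is then at most $Ce^{-(s_1-\Gamma_0+\epsilon)t}$ for every $t>0$. It is therefore zero.

Next let $z_*=\omega-is/2$ have $\Gamma_0\le s<1$ and $\chi<1$. Since $\chi$ decreases with $|\omega|$, we can indent the rectangle along a thin horizontal slit, so that a small closed disk around $z_*$ lies outside $\mathcal C$ and $\chi<1$ on the indentation.

Equation (\ref{count}) extends to polynomials in $1/(z-i)$ without constant term. Indeed, these are combinations of transforms of $t^je^{-t}$, and are uniform limits of admissible $\Phi$ in the closed lower half-plane, which contains all poles. By Runge's theorem, such a polynomial can be made arbitrarily close to 1 on the disk and arbitrarily small on $\mathcal C$. The limiting fraction of poles in the disk is thus zero. A finite covering completes the proof of Result 4.

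\begin{thebibliography}{99}
\bibitem{Lagendijk} A. Lagendijk and B. A. van Tiggelen, Phys. Rep. \textbf{270}, 143 (1996).
\bibitem{Review} D. V. Kupriyanov, I. M. Sokolov, and M. D. Havey, Phys. Rep. \textbf{671}, 1 (2017).
\bibitem{Labeyrie} G. Labeyrie \emph{et al.}, Phys. Rev. Lett. \textbf{91}, 223904 (2003).
\bibitem{Guerin} W. Guerin, M. O. Ara\'ujo, and R. Kaiser, Phys. Rev. Lett. \textbf{116}, 083601 (2016).
\bibitem{SS} S. E. Skipetrov and I. M. Sokolov, Phys. Rev. Lett. \textbf{112}, 023905 (2014).
\bibitem{Balik} S. Balik, A. L. Win, M. D. Havey, I. M. Sokolov, and D. V. Kupriyanov, Phys. Rev. A \textbf{87}, 053817 (2013); arXiv:0909.1133.
\bibitem{Holstein} T. Holstein, Phys. Rev. \textbf{72}, 1212 (1947).
\bibitem{Kemp} K. J. Kemp, S. J. Roof, M. D. Havey, I. M. Sokolov, D. V. Kupriyanov, and W. Guerin, Phys. Rev. A \textbf{101}, 033832 (2020).
\bibitem{Pierrat} R. Pierrat, B. Gr\'emaud, and D. Delande, Phys. Rev. A \textbf{80}, 013831 (2009).
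\bibitem{Weiss} P. Weiss, M. O. Ara\'ujo, R. Kaiser, and W. Guerin, New J. Phys. \textbf{20}, 063024 (2018).
\bibitem{Balik05} S. Balik \emph{et al.}, \emph{Spectral dependence of diffuse light dynamics in ultracold atomic $^{85}$Rb}, arXiv:1501.03557.
\bibitem{Fofanov} Y. A. Fofanov, I. M. Sokolov, R. Kaiser, and W. Guerin, Phys. Rev. A \textbf{104}, 023705 (2021).
\bibitem{GS} A. Goetschy and S. E. Skipetrov, Phys. Rev. E \textbf{84}, 011150 (2011).
\bibitem{Eng} D. Eng and L. Erd\H{o}s, Rev. Math. Phys. \textbf{17}, 669 (2005).
\bibitem{Wu} Z. Wu, \emph{One Maxwell field, two resolutions: a unified kinetic limit for polarized radiative transfer and coherent backscattering}, arXiv:2612.43665.
\bibitem{JETP} I. M. Sokolov, D. V. Kupriyanov, and M. D. Havey, JETP \textbf{112}, 246 (2011).
\bibitem{Crisp} M. D. Crisp, Phys. Rev. A \textbf{1}, 1604 (1970).
\bibitem{Larsen} E. W. Larsen and J. B. Keller, J. Math. Phys. \textbf{15}, 75 (1974).
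\bibitem{Chalker} J. T. Chalker and B. Mehlig, Phys. Rev. Lett. \textbf{81}, 3367 (1998).
\bibitem{Hoeffding} W. Hoeffding, Ann. Math. Stat. \textbf{19}, 293 (1948).
\end{thebibliography}
\end{document}
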